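\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{theor}{\large\bf Theorem}
\newcommand{\qed}{{\hfill $\Box$}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}
\title{A Thouless criterion for a supersymmetric sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $H^{2|2}$ sigma model on $\Z^d$ at arbitrary temperature.
We prove that it is exponentially localized if and only if the mean
conductance of one annulus falls below an explicit constant depending only
on $d$. We also prove that on every graph the conductance dominates, in
Laplace order, the Gamma variable with the same mean. For $d\ge3$ this gives
three bounds at the localization threshold, each with the exponent of the
scaling theory or of the Harris criterion. The conductance is bounded below
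in probability at all scales, an annulus of size $L$ is crossed in time
$O(L^d)$, and the localization length exponent is at least $2/d$.
The conductance and exponent bounds extend to edge reinforced random walk.
\end{abstract}

\section{Introduction}

According to the scaling theory of localization \cite{ET,W,AALR}, the fate of a
disordered sample is decided by its dimensionless conductance. If the
conductance is small at some scale, the system is an insulator at all larger
scales. At the mobility edge it stays of order one, a distance $L$ is covered
in a time of order $L^d$, and the localization length diverges as a power.
See \cite{EM} for a review.

Zirnbauer's $H^{2|2}$ model \cite{Z} was designed to exhibit this transition
in a tractable setting. Disertori and Spencer \cite{DS} proved localization
at small $\beta$, and Disertori, Spencer and Zirnbauer \cite{DSZ} proved that
there is a diffusive phase at large $\beta$ when $d\geq3$. Sabot and
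Tarr\`es \cite{ST} identified the model with the environment of the vertex
reinforced jump process (VRJP), and related it to edge reinforced random walk
(ERRW). Other proofs of localization at small $\beta$ are in \cite{ACK,CZ}.
Poudevigne \cite{P} proved a monotonicity theorem, from which it follows
that a single value $\beta_c$ separates recurrence from transience.
The critical behavior has been determined on regular trees \cite{PW}, and
a comparison with the Anderson model is conjectured in \cite{S}. On $\Z^d$,
$d\ge3$, the estimates in these works require $\beta$ to be small or large.

In this paper we prove one side of each of the predictions above, on $\Z^d$
and up to the threshold itself. The first ingredient is a finite volume
criterion whose constant does not depend on the scale. For the Anderson model,
the criteria of \cite{ASFH} require the Green function to beat a power of
the size of the box, and the transport exponent obtained in \cite{GK} outside
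the localized region is $1/(2d)$. Here we obtain the predicted value $1/d$.
The second ingredient is an exact inequality for the law of the conductance.
It turns information on the mean into information on typical samples.

We do not prove the opposite bounds. In particular we do not show that the
critical conductance is bounded above (hyperscaling), that the localization
length grows at most as a power, or that the threshold for exponential
localization equals $\beta_c$.

Our method rests on the random Schr\"odinger representation of
\cite{STZ,SZ,LW}. The conductance is the effective weight of \cite{P,DMR},
and the reduction to two sites in Section~2 is Poudevigne's.
Section~3 uses the fractional moment and depletion ideas of
\cite{AM,ASFH,CZ}. The bound $2/d$ follows the strategy of Chayes, Chayes,
Fisher and Spencer \cite{CCFS}.

\subsection{The model}

Let $\Lambda$ be a finite set, with symmetric weights $W_{ij}\geq0$,
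$W_{ii}=0$, and pinnings $\varepsilon_j\geq0$. Assume for the moment that
$\varepsilon\neq0$ on every connected component. The $H^{2|2}$ measure is
\begin{equation}\label{mu}
d\mu(t)=e^{-\sum_{\{i,j\}}W_{ij}(\cosh(t_i-t_j)-1)
-\sum_j\varepsilon_j(\cosh t_j-1)}\sqrt{\det D}\
\prod_{j}\frac{dt_j}{\sqrt{2\pi}}\ ,
\end{equation}
where
\[
D_{ij}=-W_{ij}\quad(i\neq j),\qquad
D_{jj}=v_j=\sum_kW_{jk}e^{t_k-t_j}+\varepsilon_je^{-t_j}.
\]
Note that $De^t=\varepsilon$. For $\Lambda\subset\Z^d$ we take $W_{ij}=\beta$
on nearest neighbor pairs and $0$ otherwise. We write $|x|$ for the sup norm
of $x\in\Z^d$, and $Q_L=\{x:|x|\le L\}$. For a nonnegative vector $p$ we
write $|p|=\sum_jp_j$. The restriction of $D$ to $U\times U$ is $D_U$.

\paragraph{Known facts.} For any $\varepsilon\geq0$, including
$\varepsilon=0$, define
\begin{equation}\label{nu}
d\nu^{W,\varepsilon}=\mathbf 1_{D>0}\
\frac{e^{-\frac12(1,D1)-\frac12(\varepsilon,D^{-1}\varepsilon)+|\varepsilon|}}
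{\sqrt{\det D}}\ \prod_j\frac{dv_j}{\sqrt{2\pi}}\ .
\end{equation}
We use the following results of \cite{ST,STZ,SZ,LW}.
\begin{enumerate}
\item[(K1)] $\nu^{W,\varepsilon}$ is a probability measure. When \eqref{mu}
is defined, $\nu^{W,\varepsilon}$ is the law of $D$ under $\mu$, and
$\E e^{t_j}=1$.
\item[(K2)] Let $U\subset\Lambda$ and $V=\Lambda\setminus U$. Then $D_U$ has
law \eqref{nu} with weights $W_{UU}$ and pinning $\varepsilon_U+W_{UV}1$.
Given $D_U$, the Schur complement $D_V-W_{VU}D_U^{-1}W_{UV}$ has law
\eqref{nu} with pinning $\varepsilon_V+W_{VU}D_U^{-1}\varepsilon_U$. Its
weights are the off diagonal entries of $W_{VV}+W_{VU}D_U^{-1}W_{UV}$.
\item[(K3)] On $\Z^d$ there is a field $(v_j)$ such that, for every finite
$U$, the matrix $D_U$ has law \eqref{nu} with pinning
$\sum_{k\notin U}W_{jk}$. Its restrictions to two sets at graph distance
at least $2$ are independent.
\item[(K4)] The VRJP $X$ jumps from $i$ to $j$ at rate $W_{ij}\ell_j$, where
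$\ell_j$ is $1$ plus the time already spent at $j$. Start it at $o$ on a
finite connected graph and measure time by $\sum_j(\ell_j^2-1)$. It is then
a mixture of Markov chains with rates $\frac12W_{ij}\psi_j/\psi_i$, where
$\psi_j=D^{-1}_{oj}/D^{-1}_{oo}$ and $D$ has law $\nu^{W,0}$.
\end{enumerate}
We write $\E_y$ for the expectation on a single site with pinning $y$.
It satisfies
\begin{equation}\label{one}
\E_y\,e^{-u/2v}=e^{\,y-\sqrt{y^2+u}}\quad(u\ge0),\qquad \E_y\,v=1+y .
\end{equation}
Since $D$ is positive definite with nonpositive off diagonal entries,
$(D_U^{-1})_{ij}$ is the sum over paths from $i$ to $j$ in $U$ of the
product of the weights of the steps, divided by the product of the $v_k$
along the path.

\paragraph{The observable.} A \emph{network} is a weighted graph on
$\Lambda\cup\{a,b\}$. We call $a,b$ the contacts and $\Lambda$ the interior.
Set $\lambda_j=W_{aj}$ and $\eta_j=W_{bj}$, and let $D$ have law
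$\nu^{W,\lambda+\eta}$ on $\Lambda$. The \emph{conductance} is
\begin{equation}\label{g}
g=W_{ab}+(\lambda,D^{-1}\eta).
\end{equation}
It is the total weight of the paths from $a$ to $b$ through the interior.
If $a$ is attached only to $x$ and $b$ only to $y$, then
$g=\varepsilon_x\varepsilon_yD^{-1}_{xy}$, which is the correlation function
studied in \cite{DS}.

To \emph{merge} a set of sites into a contact means to identify them with
it, adding parallel weights and dropping loops. Let $A,B\subset\Z^d$ be
disjoint, with $A\cup B$ cofinite. We write $g(A,B)$ for the conductance
with $A$ merged into $a$ and $B$ into $b$. By (K3) all these variables are
defined on one probability space. The conductance at scale $L\geq1$ and
its mean are
\[
g_L=g(Q_L,Q_{2L}^c),\qquad \bar g_L=\E g_L .
\]

\paragraph{Localization.} We say that $\beta$ is \emph{localized} if there
are $A,\xi<\infty$ such that
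\begin{equation}\label{loc}
\E\,e^{t_x/2}\leq Ae^{-|x|/\xi}
\end{equation}
for all finite connected $\Lambda\subset\Z^d$ containing $0$ and $x$, with
the single pinning $\varepsilon_0=1$. This is the conclusion of
\cite[Theorem~2]{DS}. We will see that one can then take $A=9$. The
\emph{localization length} $\xi(\beta)$ is the smallest $\xi$ for which
\eqref{loc} holds with $A=9$.

\subsection{Main results}

For nonnegative random variables we write $Y\preceq Y'$ (Laplace order) if
$\E e^{-\tau Y}\geq\E e^{-\tau Y'}$ for all $\tau\geq0$. This implies
$\E Y\leq\E Y'$. It also implies $\E Y^{1/4}\leq\E Y'^{1/4}$, because
$y^{1/4}$ is a positive mixture of the functions $1-e^{-\tau y}$.

\begin{theor}\label{th1}
Consider any network.
\begin{enumerate}
\item[(a)] The conductance increases in Laplace order when a weight is
increased, and when an interior site is merged into a contact.
\item[(b)] For all $\tau\geq0$,
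\begin{equation}\label{gamma}
\E\,e^{-\tau g}\leq(1+\tau)^{-\E g}.
\end{equation}
In particular ${\rm Var}\,g\leq\E g$, and $\PP(g\leq s)\leq e\,s^{\E g}$
for all $s>0$.
\end{enumerate}
\end{theor}

\paragraph{Remark 1}
The right side of \eqref{gamma} is the Laplace transform of the Gamma law
with unit scale and the same mean as $g$. Taking $\tau=1$ gives
\begin{equation}\label{mean}
\min(\E g,1)\ \leq\ 2\,\E(1-e^{-g})\ \leq\ 2\,\E g^{1/4}.
\end{equation}

\begin{theor}\label{th2}
Let $d\geq1$, $\beta>0$, and $\gamma_d=(2e\,3^d)^{-4}$.
\begin{enumerate}
\item[(a)] Suppose that $\bar g_L\leq\gamma_d$ for one $L$. Let
$\Lambda\subset\Z^d$ be finite and connected. With a single pinning at $0$,
\begin{equation}\label{dec1}
\E\,e^{t_x/2}\leq9\,e^{-|x|/3L}.
\end{equation}
With two pinnings at $x$ and $y$, where $|x-y|>2L$,
\begin{equation}\label{dec2}
\E\,D^{-1}_{xy}\leq\frac{25}{\varepsilon_x\varepsilon_y}\,e^{-|x-y|/2L}.
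\end{equation}
\item[(b)] Conversely, if \eqref{loc} holds then for every $L$
\begin{equation}\label{conv}
\min(\bar g_L,1)\leq3\,(1+2d\beta)^{1/4}A^{1/2}\,(21L^2)^d\,e^{-L/2\xi}.
\end{equation}
\end{enumerate}
\end{theor}

\paragraph{Main consequence.}
$\beta$ is localized if and only if $\bar g_L\leq\gamma_d$ for some $L$.
The first such $L$ equals $\xi(\beta)$ up to a logarithmic factor.
Localization at small $\beta$ is the case $L=1$, since merging the whole
interior into $b$ gives $\bar g_1\leq2d\,3^{d-1}\beta$.

\begin{theor}\label{th3}
Let $d\geq3$. There is $\beta_*$ with $0<\beta_*\leq\beta_c<\infty$ such
that $\beta$ is localized if and only if $\beta<\beta_*$. Statements
(a)--(c) hold for every $\beta\geq\beta_*$, including $\beta=\beta_*$.
\begin{enumerate}
\item[(a)] For all $L$ and $0<s\leq1$ we have $\bar g_L>\gamma_d$ and
\[
\PP(g_L\leq s)\leq e\,s^{\gamma_d}.
\]
\item[(b)] Merge $Q_L$ into $a$ and $Q_{2L}^c$ into $b$. Start the VRJP at
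$a$ and let $T_b$ be its hitting time of $b$. For all $L$ and $K\geq1$,
\[
\PP\big(T_b>K(4L+1)^d\big)\leq2K^{-\gamma_d/2}.
\]
\item[(c)] Let $X$ be the VRJP on $\Z^d$ started at $0$, and let $T$ be an
independent exponential time of mean $t$. For $p\geq d$ there is
$c=c(d,\beta,p)>0$ such that, for all large $t$,
\[
\E\max_{s\leq T}|X_s|^p\geq c\,t^{(p+1-d)/d}.
\]
\item[(d)] There is $c=c(d)>0$ such that, for $\beta<\beta_*$ close to
$\beta_*$,
\[
\xi(\beta)\geq\frac{c\,(\beta_*-\beta)^{-2/d}}{|\ln(\beta_*-\beta)|}\ .
\]
\end{enumerate}
\end{theor}

\paragraph{Remark 2}
Part (a) is a minimal conductance for typical samples. Part (b) says that the
Thouless time is at most a constant times the volume. Part (c) gives the
transport exponent $1/d$ in the limit $p\to\infty$. It is a statement on
moments, and does not bound the typical displacement.

\medskip
The ERRW with initial weights $\alpha_e$ is the jump chain of the VRJP with
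independent weights $W_e$ of law Gamma$(\alpha_e)$ and unit scale \cite{ST}.
In the next theorem, expectations include the average over these weights.

\begin{theor}\label{th4}
The bound \eqref{gamma} holds for networks with independent Gamma weights.
On $\Z^d$ with $\alpha_e=\alpha$, Theorem~\ref{th2} holds with $\alpha$ in
place of $\beta$ and the same constants. For $d\geq3$ there is
$\alpha_*\in(0,\infty)$ such that $\alpha$ is localized if and only if
$\alpha<\alpha_*$. Parts (a) and (d) of Theorem~\ref{th3} hold with
$\alpha,\alpha_*$ in place of $\beta,\beta_*$.
\end{theor}

\section{Proof of Theorem \ref{th1}}

Set $Z(\tau)=\E e^{-\tau g}$ and
\[
\Phi_\tau(x,y)=\sqrt{(x+y)^2+2\tau xy}-x-y .
\]
By \eqref{one}, the network with one interior site, joined to the contacts
by weights $x$ and $y$, satisfies
\begin{equation}\label{series}
\E_{x+y}\,e^{-\tau xy/v}=e^{-\Phi_\tau(x,y)}.
\end{equation}
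The properties of $\Phi$ that we need are in Lemma~\ref{lphi}. Steps 1 and 2
prove (a), and Steps 3 and 4 prove (b).

\paragraph{Step 1.} We first treat the weights at the contacts. Monotonicity
in $W_{ab}$ is clear. Fix $i\in\Lambda$ and put $U=\Lambda\setminus\{i\}$.
The Schur formula gives
$g=g_U+\check\lambda\check\eta/\check v$, where $\check v$ is the Schur
complement at $i$ and
\[
g_U=W_{ab}+(\lambda_U,D_U^{-1}\eta_U),\quad
\check\lambda=\lambda_i+W_{iU}D_U^{-1}\lambda_U,\quad
\check\eta=\eta_i+W_{iU}D_U^{-1}\eta_U .
\]
By (K2) and \eqref{series},
\begin{equation}\label{elim}
Z(\tau)=\E\,e^{-\tau g_U-\Phi_\tau(\check\lambda,\check\eta)}.
\end{equation}
The law of $D_U$ does not involve $\lambda_i$ or $\eta_i$, and $\Phi_\tau$
increases in both arguments. Hence $Z$ decreases in $\lambda_i$ and $\eta_i$.

If $i$ is merged into $a$, the law of $D_U$ is unchanged and the conductance
becomes $g_U+\check\eta$. Since $\Phi_\tau(x,y)\leq\tau y$, merging decreases
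$Z$. The contact $b$ is symmetric. Merging all interior sites into $a$ shows
in particular that
\begin{equation}\label{triv}
\E g\leq W_{ab}+|\eta|<\infty .
\end{equation}

\paragraph{Step 2.} Now fix two interior sites $i,j$ and put
$U=\Lambda\setminus\{i,j\}$. The law of $D_U$ does not involve $W_{ij}$.
Given $D_U$, (K2) and the Schur formula show that $g$ is a constant plus the
conductance of a network with two interior sites. The constant and the
weights at the contacts do not involve $W_{ij}$. The weight between the two
sites is $W_{ij}$ plus a nonnegative constant. By Lemma~\ref{ltwo}, $Z$
decreases in $W_{ij}$. This proves (a).

\paragraph{Step 3.} We express $Z$ in terms of the walk. We may assume that
the graph $\Lambda\cup\{a,b\}$ is connected, since other components play no
role and $g=0$ if $a$ and $b$ are not connected. Start the VRJP at $a$.
For $\kappa\geq1$ let $\sigma_\kappa$ be the time at which $\ell_a$
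reaches $\kappa$. We claim that
\begin{equation}\label{walk}
\PP(\sigma_\kappa<T_b)=Z(\kappa-1).
\end{equation}

Apply (K4) on $\Lambda\cup\{a,b\}$ with $o=a$. By (K2) the block $D_\Lambda$
has the law used in \eqref{g}. Given the environment, the chain started at
$j\in\Lambda$ reaches $b$ before $a$ with probability
$(D_\Lambda^{-1}\eta)_j\,\psi_b/\psi_j$. Since $\psi_a=1$, excursions from
$a$ that reach $b$ occur at rate $g\psi_b/2$ per unit of $\ell_a^2$. Thus
\[
\PP(\sigma_\kappa<T_b)=\E\,e^{-(\kappa^2-1)g\psi_b/2}.
\]
Given $D_\Lambda$, the Schur complement on $\{a,b\}$ has law $\nu^{g,0}$.
Hence $\psi_b=g/v$, where $v$ is its diagonal entry at $b$, and $v$ has the
single site law with pinning $g$. By \eqref{one} the conditional expectation
is $e^{g-\kappa g}$. This proves \eqref{walk}.

\paragraph{Step 4.} Reinforcement can only increase the weights, and we now
use this. Condition on the path up to time $\sigma_\kappa$, on the event
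$\sigma_\kappa<T_b$, and write $\hat\ell_i=\ell_i(\sigma_\kappa)$. From then
on use the local times $\ell_i'=\ell_i/\hat\ell_i$. Per unit of $\ell'_i$,
the rate of jumps from $i$ to $j$ is $W_{ij}\hat\ell_i\hat\ell_j\,\ell_j'$.
Up to a time change, the future is therefore a new VRJP from $a$, with weights
\begin{equation}\label{rein}
W'_{ij}=W_{ij}\hat\ell_i\hat\ell_j\ \geq\ W_{ij}.
\end{equation}
Moreover $\ell_a$ reaches $\kappa\kappa'$ when $\ell_a'$ reaches $\kappa'$.
By \eqref{walk} and part (a),
\begin{equation}\label{sub}
Z(\kappa\kappa'-1)\leq Z(\kappa-1)\,Z(\kappa'-1),\qquad\kappa,\kappa'\geq1 .
\end{equation}
Hence $Z(\kappa-1)\leq Z(\kappa^{1/n}-1)^n$ for every $n$. Since
$Z(\tau)=1-\tau\E g+o(\tau)$, the right side tends to $\kappa^{-\E g}$.
This is \eqref{gamma}.

Put $m=\E g$. Apply Fatou's lemma to $(e^{-\tau g}-1+\tau g)/\tau^2$ as
$\tau\to0$. With \eqref{gamma} this gives $\E g^2\leq m(m+1)$. Finally
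$\PP(g\leq s)\leq e\,Z(1/s)\leq e\,s^m$. \qed

\subsection{The lemmas}

\begin{lemma}\label{lphi}
$\Phi_\tau(x,y)$ increases in $x$ and in $y$, and
$\Phi_\tau(x,y)\leq\tau y$. For fixed $\tau,y$ there is a probability measure
$\rho$ on $[0,\infty)$ such that
$e^{-\Phi_\tau(x,y)}=\int e^{-ux}\rho(du)$ for all $x\geq0$.
\end{lemma}

\paragraph{Proof}
We may assume $y>0$. The inequality
$(x+y)^2+2\tau xy\leq(x+y+\tau y)^2$ gives both $\Phi_\tau\leq\tau y$ and
$\partial_x\Phi_\tau\geq0$. Monotonicity in $y$ follows by symmetry. Write
$(x+y)^2+2\tau xy=(x+p)(x+q)$ with $p,q>0$. Then
\[
-\partial_x^2\Phi_\tau=\tfrac14(p-q)^2\,(x+p)^{-3/2}(x+q)^{-3/2}
\]
is completely monotone. So $\Phi_\tau(\cdot,y)$ is a Bernstein function, and
it vanishes at $0$. Therefore $e^{-\Phi_\tau}$ is completely monotone and
equals $1$ at $0$. Bernstein's theorem gives $\rho$. \qed

\begin{lemma}\label{ltwo}
If $\Lambda=\{1,2\}$, then $Z(\tau)$ decreases in $w=W_{12}$.
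\end{lemma}

\paragraph{Proof}
We reduce to three edges in series. Take $W_{ab}=0$. Write
$1+\tau=\cosh\theta$ and put
\[
p_i=\lambda_i+e^{\theta}\eta_i,\quad q_i=\lambda_i+e^{-\theta}\eta_i,\quad
r_i=\sqrt{p_iq_i},\quad m=\tfrac12(p_1q_2+p_2q_1).
\]
Then $m\geq r_1r_2$. With $\varepsilon=\lambda+\eta$,
\[
\tfrac12(\varepsilon,D^{-1}\varepsilon)+\tau g=\tfrac12(p,D^{-1}q)
=\tfrac12(r,D^{-1}r)+(m-r_1r_2)D^{-1}_{12}.
\]
Inserting this in \eqref{nu} we get
\[
Z(\tau)=e^{|\varepsilon|-|r|}\int e^{-(m-r_1r_2)D^{-1}_{12}}\,d\nu^{w,r}.
\]
The numbers $r_1,r_2,m$ do not depend on $w$. If $r_1r_2=0$ then $m=0$ and
$Z$ is constant. Otherwise write $m-r_1r_2=s\,r_1r_2$ with $s\geq0$.

Under $\nu^{w,r}$ the variable $v_1$ has the single site law with pinning
$r_1+w$. Put $Y=r_1w/v_1$. Given $v_1$, the Schur complement $\check v_2$ has
the single site law with pinning $Y+r_2$, and
$r_1r_2D^{-1}_{12}=Yr_2/\check v_2$. Using \eqref{series} twice and
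Lemma~\ref{lphi}, the last integral equals
\[
\E\,e^{-\Phi_s(Y,r_2)}=\int\E\,e^{-uY}\rho(du)
=\int e^{-\Phi_u(r_1,w)}\rho(du).
\]
Here $\rho$ depends only on $s$ and $r_2$. The right side decreases in $w$.
\qed

\section{Proof of Theorem \ref{th2}}

The idea is to cut the paths along one layer of sites. The layer has about
$L^{d-1}$ sites, but Lemma~\ref{lapriori} shows that it costs only a
factor $2$. Steps 1--3 prove (a), and Step 4 proves (b).

\paragraph{Step 1.} Let $B$ be cofinite and disjoint from $Q_{2L+1}$. Split
$U=\Z^d\setminus(Q_L\cup B)$ into
\[
U_1=Q_{2L}\setminus Q_L,\qquad\Sigma=Q_{2L+1}\setminus Q_{2L},\qquad
U_2=\Z^d\setminus(Q_{2L+1}\cup B).
\]
Every path from $Q_L$ to $B$ visits $\Sigma$. Cutting it at the first and at
the last visit gives
\[
g(Q_L,B)=\sum_{z,z'\in\Sigma}p_z\,(D_U^{-1})_{zz'}\,q_{z'} .
\]
Here $p_z$ is the weight of the paths from $Q_L$ to $z$ with interior in
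$U_1$, and $q_{z'}$ is the weight of the paths from $z'$ to $B$ with
interior in $U_2$. In particular
\[
|p|=g_L,\qquad|q|=g(Q_{2L+1},B).
\]
The vectors $p$ and $q$ are functions of $v$ on $U_1$ and on $U_2$
respectively, so they are independent by (K3).

Condition on $v$ in $U_1\cup U_2$. The $\Sigma\times\Sigma$ block of
$D_U^{-1}$ is the inverse of a Schur complement, whose law has the form
\eqref{nu} by (K2). Lemma~\ref{lapriori} and independence give
\begin{equation}\label{cut}
\E\,g(Q_L,B)^{1/4}\leq2\;\E g_L^{1/4}\;\E\,g(Q_{2L+1},B)^{1/4}.
\end{equation}

\paragraph{Step 2.} The cube $Q_{2L+1}$ is the union of the $3^d$ cubes
$y+Q_L$ with $y\in\{-L-1,0,L+1\}^d$. A path counted in $g(Q_{2L+1},B)$ starts
in one of them and does not return to it. Hence, in every configuration,
\begin{equation}\label{cover}
g(Q_{2L+1},B)\leq\sum_yg(y+Q_L,B).
\end{equation}
Let $m_k$ be the supremum of $\E\,g(y+Q_L,B)^{1/4}$ over $y\in\Z^d$ and
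cofinite $B$ with ${\rm dist}(y,B)>2L+k(L+1)$. By Theorem~\ref{th1}(a),
$m_0\leq\E g_L^{1/4}\leq1$. By \eqref{cut}, \eqref{cover} and translation
invariance,
\[
m_k\leq2\cdot3^d\,\bar g_L^{\,1/4}\,m_{k-1}\leq e^{-1}m_{k-1}.
\]
For $n\geq2L$ take $k=\lfloor(n-2L)/(L+1)\rfloor\geq n/2L-2$. We obtain
\begin{equation}\label{arm}
\E\,g(Q_L,Q_n^c)^{1/4}\leq e^{2-n/2L}.
\end{equation}
Since $\E g(Q_L,Q_n^c)\leq\bar g_L\leq1$, \eqref{mean} also gives
\begin{equation}\label{armmean}
\E\,g(Q_L,Q_n^c)\leq2e^{2-n/2L}.
\end{equation}

\paragraph{Step 3.} We return to the observables. Consider first a single
pinning at $0$. If $|x|\leq2L$, then \eqref{dec1} follows from
$\E e^{t_x}=1$. Otherwise let $n=|x|-1$. Take the network in which $a$ is
joined to $0$ with weight $\varepsilon_0$ and $b$ is the site $x$. Let $g$ be
its conductance. Add the missing sites of $Q_{n+1}$ as isolated sites, and
raise all nearest neighbor weights in $Q_{n+1}$ to $\beta$. Then merge $Q_L$
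into $a$ and all sites outside $Q_n$ into $b$. Theorem~\ref{th1}(a) gives
\begin{equation}\label{comp}
g\preceq g(Q_L,Q_n^c).
\end{equation}
By (K2), $D_{\Lambda\setminus\{x\}}$ has the law that defines $g$. Given this
block, $e^{t_x}=g/\check v$, where $\check v$ has the single site law with
pinning $g$. Lemma~\ref{lapriori} gives $\E e^{t_x/4}\leq2\E g^{1/4}$.
By H\"older's inequality, \eqref{comp} and \eqref{arm},
\[
\E e^{t_x/2}\leq(\E e^{t_x/4})^{2/3}(\E e^{t_x})^{1/3}
\leq\big(2e^{5/2}e^{-|x|/2L}\big)^{2/3}\leq9e^{-|x|/3L}.
\]

For two pinnings we have $g=\varepsilon_x\varepsilon_yD^{-1}_{xy}$. The same
comparison, centered at $x$ and with $n=|x-y|-1$, combines with
\eqref{armmean} to give \eqref{dec2}.

\paragraph{Step 4.} For the converse write $g_L=\sum_{y,x}w_{yx}$, where
$y\in Q_L$, $x\in\Sigma$, and $w_{yx}$ is the weight of the paths from $y$ to
$x$ with interior in $U_1$. There are at most $(21L^2)^d$ terms, and
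$|x-y|\geq L$ in each of them.

Fix $x,y$ and consider the model on $Q_{2L+2}$ with the single pinning
$\varepsilon_y=1$. By (K2), $w_{yx}$ has the same law in this model.
Since $De^t$ vanishes away from $y$, the ratio $e^{t_x-t_y}$ is a sum over
paths from $x$ to $y$. Keeping only the paths through $U_1$ we get
$w_{yx}\leq v_x\,e^{-t_y}e^{t_x}$. By (K2) and \eqref{one},
$\E v_x=1+2d\beta$. Also $e^{-t_y}$ is the Schur complement at $y$, which has
the single site law with pinning $1$, so $\E e^{-t_y}=2$. H\"older's
inequality and \eqref{loc} give
\[
\E\,w_{yx}^{1/4}\leq(1+2d\beta)^{1/4}\,2^{1/4}\,A^{1/2}e^{-L/2\xi}.
\]
Summing over $x,y$ and using \eqref{mean} proves \eqref{conv}. \qed

\subsection{The a priori bound}

\begin{lemma}\label{lapriori}
Let $D$ have law $\nu^{W,\varepsilon}$, for arbitrary $W$ and $\varepsilon$.
For all deterministic nonnegative vectors $p,q$,
\[
\E\,(p,D^{-1}q)^{1/4}\leq2\,|p|^{1/4}|q|^{1/4}.
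\]
\end{lemma}

\paragraph{Proof}
For $s\geq0$ the normalization of $\nu^{W,\varepsilon+sp}$ reads
\[
\E\,e^{-s(p,D^{-1}\varepsilon)-\frac12s^2(p,D^{-1}p)}=e^{-s|p|}.
\]
Let $N$ be a standard Gaussian variable. Since $(p,D^{-1}\varepsilon)\geq0$,
\[
\E\,e^{-\frac12s^2(p,D^{-1}p)}\geq e^{-s|p|}=\E\,e^{-\frac12s^2|p|^2/N^2}.
\]
Thus $(p,D^{-1}p)\preceq|p|^2/N^2$, and
$\E(p,D^{-1}p)^{1/4}\leq|p|^{1/2}\,\E|N|^{-1/2}$. Here
$\E|N|^{-1/2}=2^{-1/4}\Gamma(1/4)/\sqrt\pi<2$. The same holds for $q$.
Now use $(p,D^{-1}q)^2\leq(p,D^{-1}p)(q,D^{-1}q)$ and the Cauchy--Schwarz
inequality for the expectation. \qed

\section{Proof of Theorem \ref{th3}}

Let $f_L(\beta)=\E(1-e^{-g_L})$ and $U=Q_{2L}\setminus Q_L$. By \eqref{mean},
\begin{equation}\label{fg}
\tfrac12\min(\bar g_L,1)\leq f_L\leq\bar g_L .
\end{equation}

\paragraph{Step 1.} We construct $\beta_*$ and prove (a). The mean $\bar g_L$
increases with $\beta$ by Theorem~\ref{th1}(a). By Theorem~\ref{th2}, the
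localized values of $\beta$ therefore form an interval starting at $0$.
This interval is open. Indeed, if $\beta$ is localized then
$\bar g_L\leq\gamma_d/4$ for some $L$. By Lemma~\ref{lder},
$f_L<\gamma_d/2$ in a neighborhood of $\beta$, and there
$\bar g_L<\gamma_d$ by \eqref{fg}. We call the interval $(0,\beta_*)$.

If $\beta$ is localized, then $\E g(\{0\},Q_n^c)\to0$ by \eqref{armmean} and
Theorem~\ref{th1}(a). By \eqref{walk}, the local time of the VRJP at $0$ then
reaches every level $\kappa$ almost surely. So the walk is recurrent, and
$\beta_*\leq\beta_c$. The walk is transient for large $\beta$ when $d\geq3$
\cite{DSZ,ST}, so $\beta_c<\infty$.

For $\beta\geq\beta_*$, Theorem~\ref{th2}(a) forces $\bar g_L>\gamma_d$ for
all $L$. The bound on $\PP(g_L\leq s)$ follows from Theorem~\ref{th1}(b).

\paragraph{Step 2.} We prove (b). Let $S$ be the time spent in $U$ before
$\min(\sigma_\kappa,T_b)$. To estimate it, add a vertex $c$ joined to every
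site of $U$ with weight $h$. Until it first visits $c$, the VRJP on the larger
graph is the original one, killed at rate $h$ while in $U$. Let $g'$ be the
conductance of the larger graph with contacts $a,c$ and interior
$U\cup\{b\}$. By \eqref{triv},
\begin{equation}\label{kill}
\E g'\leq h|U| .
\end{equation}
By \eqref{walk},
\[
\E(1-e^{-hS})\leq\E\big(1-e^{-(\kappa-1)g'}\big)\leq(\kappa-1)h|U| .
\]
Letting $h\to0$ gives $\E S\leq(\kappa-1)|U|$.

On the event $T_b\leq\sigma_\kappa$ we have $T_b\leq S+\kappa-1$. The
complementary event has probability at most $\kappa^{-\gamma_d}$, by
\eqref{walk} and \eqref{gamma}. Since $|U|+1\leq(4L+1)^d$, Markov's
inequality gives
\[
\PP\big(T_b>K(4L+1)^d\big)\leq\kappa^{-\gamma_d}+\frac{\kappa-1}K .
\]
Choose $\kappa=\sqrt K$.

\paragraph{Step 3.} We prove (c). Put $h=1/t$ and let $L$ be the largest
integer with $h(4L+1)^d\leq\gamma_d/2$. Use the graph of Step 2. If $c$ is
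merged into $b$, the mean conductance is at least $\bar g_L>\gamma_d$, by
Theorem~\ref{th1}(a). Apply Lemma~\ref{lflux} to this network and to the
network in \eqref{kill}. We obtain
\[
\sum_x\lambda_x\,\PP_x\big(\min(T_b,T_c)<T_a\big)>\gamma_d,\qquad
\sum_x\lambda_x\,\PP_x(T_c<T_a)\leq\frac{\gamma_d}2 .
\]
Subtracting, there is a site $x$ adjacent to $Q_L$ with
\[
\PP_x\big(T_b<\min(T_a,T_c)\big)\geq\frac{\gamma_d}{2|\lambda|},\qquad
|\lambda|=2d\beta(2L+1)^{d-1}.
\]
Until it hits $a$, $b$ or $c$, this walk is the VRJP on $\Z^d$ killed at an
independent exponential time of mean $t$. To reach $b$ it must travel a
distance at least $L$. By translation invariance,
$\PP(\max_{s\leq T}|X_s|\geq L)\geq c\,L^{1-d}$. Since $L$ is of order
$t^{1/d}$, this proves (c).

\paragraph{Step 4.} We prove (d). Let $\beta_*/2\leq\beta<\beta_*$ and
$\bar\xi=2+\xi(\beta)$. By \eqref{conv} with $A=9$, there is $C=C(d)$ such
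that $\bar g_L(\beta)\leq\gamma_d/4$ for
$L=\lceil C\bar\xi\ln\bar\xi\rceil$. By \eqref{fg} and part (a),
\[
f_L(\beta)\leq\gamma_d/4,\qquad f_L(\beta_*)\geq\gamma_d/2 .
\]
Lemma~\ref{lder} gives $\gamma_d/4\leq(5L)^{d/2}\ln(\beta_*/\beta)$. Hence
$\bar\xi\ln\bar\xi\geq c\,(\beta_*-\beta)^{-2/d}$, which implies (d). \qed

\subsection{The lemmas}

\begin{lemma}\label{lder}
$|f_L'(\beta)|\leq(5L)^{d/2}/\beta$.
\end{lemma}

\paragraph{Proof}
Let $n=|U|\leq(5L)^d$. Write $D_U=\beta\tilde D$ and $g_L=\beta\tilde g$,
where $\tilde g$ is a function of $\tilde D$ that does not involve $\beta$.
By \eqref{nu}, the density of $\tilde D$ is $\beta^{n/2}e^{-\beta{\cal H}}$
times a factor independent of $\beta$, where
\[
{\cal H}=\tfrac12(1,\tilde D1)
+\tfrac12(\tilde\varepsilon,\tilde D^{-1}\tilde\varepsilon)
-|\tilde\varepsilon|,\qquad\tilde\varepsilon=(\lambda+\eta)/\beta .
\]
This density is normalized for every $\beta$. Therefore
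$\E e^{-s{\cal H}}=(1+s/\beta)^{-n/2}$ and
${\rm Var}\,{\cal H}=n/(2\beta^2)$. It follows that
\[
|f_L'|=\big|\,\E\,\tilde ge^{-\beta\tilde g}
-{\rm Cov}(1-e^{-g_L},{\cal H})\big|
\leq\frac1{e\beta}+\frac1{2\beta}\sqrt{\frac n2}\leq\frac{\sqrt n}\beta\ .
\]
\qed

\begin{lemma}\label{lflux}
In a connected network, $\E g=W_{ab}+\sum_x\lambda_x\PP_x(T_b<T_a)$. Here
$\PP_x$ is the law of the VRJP started at $x$, with all local times equal
to $1$.
\end{lemma}

\paragraph{Proof}
Start the walk at $a$ and let $\kappa\downarrow1$. By \eqref{walk},
$\PP(T_b<\sigma_\kappa)=(\kappa-1)\E g+o(\kappa-1)$. We compute the same
probability from the first excursion.

With probability $(\kappa-1)W_{aj}+o(\kappa-1)$, the first jump occurs before
$\sigma_\kappa$ and goes to $j$. At that moment $\ell_a\in[1,\kappa]$ and all
other local times equal $1$. The density of the excursion that follows is
continuous in $\ell_a$. So its law converges in total variation to the law
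under $\PP_j$. When the excursion ends, the jump rate out of $a$ is finite,
and less than $\kappa-1$ units of time remain at $a$. A second excursion
before $\sigma_\kappa$ thus has conditional probability $o(1)$. Comparing the
terms of order $\kappa-1$ gives the formula. \qed

\section{Proof of Theorem \ref{th4}}

Theorem~\ref{th1}(a), the identity \eqref{walk} and Lemma~\ref{lapriori} hold
for each value of the weights, so they can be averaged. The mean of $g$ is
finite by \eqref{triv}. Three points need an argument.

\paragraph{The Gamma bound.} Consider the path of the VRJP up to time
$\sigma_\kappa$, and let $N_e$ be its number of crossings of $e=\{i,j\}$. As a
function of the weights, its density is proportional to
\[
\prod_eW_e^{N_e}\,e^{-W_e(\hat\ell_i\hat\ell_j-1)} .
\]
Given the path, the weights $W'_e=W_e\hat\ell_i\hat\ell_j$ of \eqref{rein}
are therefore independent, with laws Gamma$(\alpha_e+N_e)$. They
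stochastically dominate a fresh copy of the original weights. So \eqref{sub}
holds for the averaged function $Z$, and \eqref{gamma} and \eqref{mean} follow
as before. Merging sites keeps the weights independent and Gamma distributed.
Hence these bounds apply to every $g(A,B)$.

\paragraph{The criterion.} In Step 1 of Section~3 the vectors $p$ and $q$ are
independent given the weights. Their conditional laws involve only the edges
touching $U_1$ and $U_2$ respectively. These two sets of edges are disjoint,
so $p$ and $q$ remain independent after averaging. The rest of Section~3 is
unchanged, with $\E v_x=1+2d\alpha$ in Step 4.

\paragraph{The threshold.} Gamma laws increase stochastically with $\alpha$,
so $\bar g_L$ increases with $\alpha$. The variable $g_L$ involves at most
$2d(5L)^d$ weights. The Fisher information of one weight with respect to
$\alpha$ is $(\ln\Gamma)''(\alpha)$. By the Cauchy--Schwarz inequality,
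\[
|f_L'(\alpha)|\leq\big(2d\,(5L)^d\,(\ln\Gamma)''(\alpha)\big)^{1/2}.
\]
This replaces Lemma~\ref{lder} in Steps 1 and 4 of Section~4. We have
$\alpha_*>0$ because $\bar g_1\leq2d\,3^{d-1}\alpha$. We have
$\alpha_*<\infty$ because localization implies recurrence, as in Step 1, while
the ERRW is transient for large $\alpha$ when $d\geq3$ \cite{DST}. \qed

\end{document}
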